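\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A recursive inequality for Fujita's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$. By simplifying a method of OpenAI, we give a short proof that $K_X+mL$ is basepoint free for $m\geq n+2$, which implies the bound of Ghidelli and Lacini. One more lemma recovers the case $m=n+1$.
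\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of the following theorem of Ghidelli and Lacini \cite[Theorem 1.1]{GL}:

\begin{theorem}\label{intro1}
Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n\geq 1$ over an algebraically closed field of characteristic zero. If $m$ is an integer and $m\geq\max\{n+1,\,n(\log\log n+2.34)\}$, then $K_X+mL$ is basepoint free.
\end{theorem}

Fujita \cite{Fuj} conjectured that $m\geq n+1$ is enough. Dimensions two to five were settled in turn by Reider \cite{Rei}, Ein and Lazarsfeld \cite{EL}, Kawamata \cite{Kaw}, and Ye and Zhu \cite{YZ}. In arbitrary dimension, Angehrn and Siu \cite{AS} and Helmke \cite{Hel} found quadratic bounds, which Heier \cite{Hei} lowered to $O(n^{4/3})$. Ghidelli and Lacini obtained Theorem \ref{intro1} by optimizing Helmke's induction on log canonical centers, which rests on his bound for their multiplicities. With a stronger multiplicity bound, Han \cite{Han} reached $m\geq C_0n$, where $C_0=1.776\ldots$. Finally, a recent preprint of OpenAI \cite{OAI} proves the conjecture by minimizing an exponential sum over valuations.

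We deduce Theorem \ref{intro1} from the following:

\begin{theorem}\label{intro2}
With $X$ and $L$ as above, $K_X+mL$ is basepoint free for every integer $m\geq n+2$.
\end{theorem}

The case $m=n+1$, which is not needed for Theorem \ref{intro1}, is treated separately in Section \ref{sectionsharp}. These statements are contained in \cite{OAI}, and our contribution is a simpler proof.

Here is the idea. Suppose that $x$ is a base point of $K_X+mL$ and fix $0<t<m$. Let $F_k(x)$ be the infimum of
\[
\sum_i \exp\big(kA(v)/t-v(s_i)\big),
\]
where $(s_i)$ is a basis of $H^0(X,kL)$, $v$ is a valuation whose center contains $x$, and $A(v)$ is its log discrepancy. Nadel vanishing shows that some minimizer $v$ has a center of positive dimension. We can then perturb $v$ in the directions tangent to this center. The first variation is controlled by the sums attached to the same $v$ in degrees $j<k$, and each of those is at least $F_j(x)$ by definition. The outcome is the inequality
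\[
kF_k(x)\geq t\sum_{a\leq j<k-c}F_j(x),
\]
with $a$ and $c$ independent of $k$. It forces $F_k(x)$ to grow with exponent at least $t-1$. But the trivial valuation gives $F_k(x)\leq h^0(X,kL)=O(k^n)$, so $t\leq n+1$.

To see where the inequality comes from, take $(X,L)=(\mathbb P^n,\mathcal O(1))$ and suppose that the trivial valuation is a minimizer. Write $N_k=\binom{k+n}{n}$. Comparison with $\epsilon\ord_x$ shows that the orders at $x$ of the elements of a basis add up to at most $nkN_k/t$. For the monomial basis they add up to $n\sum_{j<k}N_j$. Hence $kN_k\geq t\sum_{j<k}N_j$, which says exactly that $t\leq n+1$.

Much of this framework is due to \cite{OAI}: the exponential sum, the use of the flag variety to find a minimizer, the tangential variation, and its estimate by the Brunn--Minkowski inequality and a uniform bound on restriction maps. We depart from that proof in two places.

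The first is the recursion between the minima in different degrees. The proof in \cite{OAI} goes through a strict inequality for the mean order of vanishing at a base point, which has its own lifting argument, and through bounds on the minimizers that are uniform in $k$. For Theorem \ref{intro2}, the recursion replaces both by the obvious estimate $1\leq F_k(x)\leq h^0(X,kL)$.

The second is the use of vanishing. In \cite{OAI} a section is produced from a minimizer by means of a supporting functional, a perturbation that isolates a divisor over $x$, and a lift from that divisor. We only apply Nadel vanishing on $X$ to one explicit linear series (Proposition \ref{center}). This step is modeled on the comparison of filtrations with valuations through the log canonical slope of \cite{XZ}, as in \cite[Section 3.2]{Wan}. An asymptotic form of the exponential sum appears in the same context in \cite{HL}.

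Besides basic facts on log resolutions and valuations, we quote Nadel vanishing, the semicontinuity of log canonical thresholds and the Brunn--Minkowski inequality. In contrast with \cite{GL} and \cite{Han}, we need no induction on log canonical centers, no bound on their multiplicities, no tie breaking and no numerical optimization.

\section{Preliminaries}

\subsection{Notation}
Basepoint freeness is unaffected by extension of the ground field, so by the Lefschetz principle we work over $\mathbb C$. Varieties are irreducible and points are closed. Throughout, $X$, $L$ and $n$ are as in Theorem \ref{intro1}, and $N_k=h^0(X,kL)$. We fix an integer $a\geq2$ such that $kL$ is very ample for all $k\geq a$.

We write $\mathbb N=\{0,1,2,\dots\}$, and $|u|$ for the sum of the entries of a vector $u$. Given a monomial order on $\mathbb N^n$, the \emph{initial exponent} of a nonzero power series is the smallest exponent occurring in it. Initial exponents add under multiplication. By Gaussian elimination, a finite dimensional space of power series has as many initial exponents as its dimension, and choosing one element for each exponent gives a basis (compare \cite[Section 1]{LM}).

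\subsection{Valuations}
Our reference for the following standard material is \cite[Sections 3--5]{JM}.

\begin{definition}\label{valuation}
Let $\pi\colon Y\to X$ be a birational morphism from a smooth projective variety. Let $y_1,\dots,y_n$ be local coordinates at $p\in Y$ in which $K_{Y/X}$ is defined by a monomial $y^\kappa$. A vector of weights $\alpha\in\mathbb R_{\geq0}^n$ determines a valuation $v$ and its \emph{log discrepancy} $A(v)$ by
\[
v\Big(\sum g_\gamma y^\gamma\Big)=\min\{\alpha\cdot\gamma\mid g_\gamma\neq0\},\qquad A(v)=\sum(1+\kappa_i)\alpha_i.
\]
The \emph{center} of $v$ is $\pi(S)$, where $S\subseteq Y$ is the subvariety defined near $p$ by the coordinates of positive weight.
\end{definition}

All our valuations are of this kind, that is, quasi-monomial. We allow the trivial valuation $\alpha=0$, whose center is $X$. The center and the log discrepancy depend only on $v$. Without changing $v$, we may move $p$ to a general point of $S$, keep the coordinates of positive weight, and complete them in any way by coordinates of weight zero. The latter then do not occur in the equation of $K_{Y/X}$.

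We write $\Val_x$ for the set of valuations whose center contains $x$. If $U\subseteq H^0(X,kL)$ is a nonzero subspace, then $v(U)=\min_{s\in U}v(s)$ is the value of $v$ on the base ideal of $U$.

Let $\pi\colon Y\to X$ be a log resolution of nonzero ideals $\mathfrak a_1,\dots,\mathfrak a_N$, with simple normal crossing divisor $E$. A \emph{stratum} is either $Y$ or a component of an intersection of components of $E$. Giving weights to the $r$ components of $E$ that contain a stratum $S$, we get a cone $\sigma_S\cong\mathbb R^r_{\geq0}$ of valuations whose centers contain $\pi(S)$. On this cone $A(v)$ and the $v(\mathfrak a_i)$ are linear forms with integer coefficients.

\begin{lemma}\label{retraction}
For every valuation $v$ there are a stratum $S$ and $v'\in\sigma_S$ such that $\pi(S)$ contains the center of $v$, $A(v')\leq A(v)$, and $v'(\mathfrak a_i)=v(\mathfrak a_i)$ for all $i$.
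\end{lemma}
\begin{proof}
This is the retraction of \cite[Sections 4 and 5]{JM}, which gives each component $E_j$ of $E$ the weight $v(E_j)$.
\end{proof}

In particular, the log canonical threshold $\lct_x(\mathfrak a)$ is the minimum of $A(v)/v(\mathfrak a)$ over the nontrivial $v\in\Val_x$.

\begin{theorem}[Semicontinuity]\label{semicontinuity}
Let $T$ be a variety and let $\mathfrak a$ be an ideal on $X\times T$ whose restrictions $\mathfrak a_\xi\subseteq\mathcal O_X$, for $\xi\in T$, are nonzero. Then $\{(z,\xi)\mid\lct_z(\mathfrak a_\xi)\leq\lambda\}$ is Zariski closed for every $\lambda$.
\end{theorem}
\begin{proof}
See \cite[Section 9.5.D]{Laz} or \cite[Theorem 4.9]{Mus}.
\end{proof}

Base points enter the argument only through the next lemma.

\begin{lemma}\label{nadel}
Let $x$ be a base point of $K_X+mL$, let $0<t<m$ be rational, and let $U\subseteq H^0(X,kL)$ be a nonzero subspace, with $k\geq1$. If $v(U)\geq kA(v)/t$ for some nontrivial $v\in\Val_x$, then $w(U)\geq kA(w)/t$ for some nontrivial $w\in\Val_x$ whose center has positive dimension.
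\end{lemma}
\begin{proof}
Let $\mathcal J$ be the multiplier ideal of the linear series $|U|$ with coefficient $t/k$. Its zero set is the union of the centers of the finitely many prime divisors $D$ on a log resolution for which $\ord_D(U)\geq kA(\ord_D)/t$. By hypothesis this set contains $x$. Since $(m-t)L$ is ample, Nadel vanishing \cite[Section 9.4.B]{Laz} gives $H^1(X,\mathcal O_X(K_X+mL)\otimes\mathcal J)=0$. Thus every section of $K_X+mL$ on the zero scheme of $\mathcal J$ extends to $X$. As $x$ is a base point, it cannot be an isolated point of that scheme. So one of the centers through $x$ has positive dimension.
\end{proof}

\section{Minimization}\label{sectionminimization}

Fix a rational number $t>0$ and an integer $k\geq a$, and write $N=N_k$. Let $\Fl$ be the projective variety of complete flags $W=(W_1\subset\dots\subset W_N)$ in $H^0(X,kL)$, where $\dim W_i=i$. We consider the functions
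\[
f_k(v,W)=\sum_{i=1}^N\exp\big(kA(v)/t-v(W_i)\big)
\]
and
\[
F_k(x)=\inf\{f_k(v,W)\mid v\in\Val_x,\ W\in\Fl\}.
\]
The equality $v(W_N)=0$ and the trivial valuation give
\begin{equation}\label{trivial}
f_k(v,W)\geq e^{kA(v)/t}\qquad\text{and}\qquad 1\leq F_k(x)\leq N_k.
\end{equation}
If we order a basis $(s_i)$ of $H^0(X,kL)$ by decreasing values of $v$, the flag that it spans has $v(W_i)=v(s_i)$. Hence, for every basis and every $v\in\Val_x$,
\begin{equation}\label{basis}
F_k(x)\leq\sum_{i=1}^N\exp\big(kA(v)/t-v(s_i)\big).
\end{equation}

The next lemma follows \cite[Section 4]{OAI}. As in \cite{AS}, its second part will let us work at a smooth point of a center.

\begin{lemma}\label{flag}
Let $x$ be a point of $X$.
\begin{enumerate}
\item There is a flag $W$ such that $F_k(x)=\inf_{v\in\Val_x}f_k(v,W)$.
\item If $Z$ is a subvariety containing $x$, then $F_k(x)\leq F_k(z)$ for very general $z\in Z$.
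\end{enumerate}
\end{lemma}
\begin{proof}
Set $\varphi(z,W)=\inf_{v\in\Val_z}f_k(v,W)$. It is enough to show that the sets $\{\varphi\leq M\}$ are Zariski closed in $X\times\Fl$. Indeed, the nonempty closed sets $\{W\mid\varphi(x,W)\leq F_k(x)+1/j\}$ then stabilize as $j$ grows, which proves the first claim. It follows that $\{F_k\leq M\}$ is the projection of $\{\varphi\leq M\}$, hence closed. So $\{F_k<F_k(x)\}$ is a countable union of closed sets missing $x$, which proves the second.

For rational numbers $\lambda_0>0$ and $\lambda_1,\dots,\lambda_N\geq0$, let $C_\lambda$ be the set of pairs $(z,W)$ such that some $v\in\Val_z$ has $A(v)\leq\lambda_0$ and $v(W_i)\geq\lambda_i$ for all $i\geq1$. This set is closed. If $\lambda_1=\dots=\lambda_N=0$, it is all of $X\times\Fl$. Otherwise, let $\mathfrak b_i$ be the base ideal of $W_i$ and let $r>0$ be a sufficiently divisible integer. Then $C_\lambda$ is defined by
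\[
\lct_z\Big(\sum_{i\geq1,\ \lambda_i>0}\mathfrak b_i^{\,r/\lambda_i}\Big)\leq\lambda_0/r,
\]
and Theorem \ref{semicontinuity} applies.

Now fix $\epsilon>0$ and a large integer $q$. If $\varphi(z,W)\leq M$, choose $v\in\Val_z$ with $f_k(v,W)<M+\epsilon$. Round $A(v)$ up to a positive multiple $\lambda_0$ of $1/q$, and round $\min\{v(W_i),q\}$ down to a multiple $\lambda_i$ of $1/q$. Then $(z,W)\in C_\lambda$. By \eqref{trivial}, only finitely many $\lambda$ arise in this way, and on each such $C_\lambda$ we have
\[
\varphi\leq\sum_{i=1}^Ne^{k\lambda_0/t-\lambda_i}\leq e^{(k/t+1)/q}(1+Ne^{-q})(M+\epsilon).
\]
This bound therefore holds on the closure of $\{\varphi\leq M\}$. Let $q\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{center}
Let $x$ be a base point of $K_X+mL$ and suppose that $t<m$. Then $F_k(x)=f_k(v,W)$ for some flag $W$ and some $v\in\Val_x$ whose center has positive dimension.
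\end{proposition}
\begin{proof}
Take $W$ as in Lemma \ref{flag}, and a log resolution $\pi\colon Y\to X$ of the base ideals of the $W_i$. By \eqref{trivial}, the continuous function $f_k(\cdot,W)$ is proper on each cone $\sigma_S$. So it has a minimum $M$ on the union of the cones with $x\in\pi(S)$ and $\dim\pi(S)>0$, one of which is $\sigma_Y$. By Lemma \ref{retraction}, $f_k(w,W)\geq M$ for every $w\in\Val_x$ whose center has positive dimension.

We must show that $f_k(v,W)\geq M$ for all $v\in\Val_x$. Set
\[
\mu_i(v)=v(W_i)-kA(v)/t.
\]
By Lemma \ref{retraction} and continuity, we may assume that the $\mu_i(v)$ are rational. We may also assume that $v$ is nontrivial. It suffices to find $w\in\Val_x$, with center of positive dimension, such that $\mu_i(w)\geq\mu_i(v)$ for all $i$.

Let $I=\{i\mid\mu_i(v)\geq0\}$ and $J=\{j\mid\mu_j(v)<0\}$, so that $N\in J$. If $I$ is empty, take $w$ trivial. Otherwise, for a sufficiently divisible $q$, there are integers $0<q_{ij}\leq q$ with
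\[
q_{ij}\mu_i(v)+(q-q_{ij})\mu_j(v)=0\qquad(i\in I,\ j\in J).
\]
Let $U\subseteq H^0(X,qkL)$ be spanned by the products $W_i^{q_{ij}}W_j^{q-q_{ij}}$. Every valuation $w$ satisfies
\[
w(U)-qkA(w)/t=\min_{i\in I,\,j\in J}\big(q_{ij}\mu_i(w)+(q-q_{ij})\mu_j(w)\big).
\]
This number is zero for $w=v$. By Lemma \ref{nadel}, it is nonnegative for some nontrivial $w\in\Val_x$ whose center has positive dimension.

Since $\mu_N(w)<0$, the number $\max_{j\in J}\mu_j(w)/\mu_j(v)$ is positive, and we rescale $w$ to make it equal to $1$. Then $\mu_j(w)\geq\mu_j(v)$ for all $j\in J$, with equality for some $j$. For this $j$ and every $i\in I$ we get
\[
q_{ij}\mu_i(w)\geq-(q-q_{ij})\mu_j(v)=q_{ij}\mu_i(v).\qedhere
\]
\end{proof}

\section{The recursive inequality}\label{sectionrecursion}

Set $b=a^{n+1}+a$ and $c=b+n+na$. The goal of this section is the following.

\begin{proposition}\label{recursion}
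Suppose that $F_k(x)=f_k(v,W)$, where $v\in\Val_x$ has a center of positive dimension. Then
\[
kF_k(x)\geq t\sum_{a\leq j<k-c}e^{(k-j)A(v)/t}F_j(x).
\]
\end{proposition}

We need two counting lemmas. The first is a weak form of the known lower bounds on Hilbert functions; see \cite{Som}.

\begin{lemma}\label{hilbert}
Let $Z\subseteq X$ be a subvariety of dimension $d\geq1$ and let $l\in\mathbb N$. Then the restriction of $H^0(X,(l+b)L)$ to $Z$ has dimension at least $l^d/d!$.
\end{lemma}
\begin{proof}
In the embedding by $aL$, the degree of $Z$ is $a^d(L^d\cdot Z)\geq a^d$. General linear forms $X_0,\dots,X_{d+1}$ map $Z$ birationally onto a hypersurface of that degree which misses $(0:\dots:0:1)$. So no nonzero form in these variables, of degree less than $a^d$ in $X_{d+1}$, vanishes on $Z$. Let $q=\lfloor l/a\rfloor$. The forms of this kind of total degree $q+a^n$ make up a space of dimension at least $a^d\binom{q+d}{d}\geq l^d/d!$. Multiply them by a section of $(l-aq+a)L$ that does not vanish identically on $Z$.
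\end{proof}

\begin{lemma}\label{moment}
Let $d\geq1$, and let $P$, $P_l$ and $Q_l$, for $1\leq l\leq r$, be finite subsets of $\mathbb N^d$ such that
\[
\#Q_l\geq(l+d)^d/d!\qquad\text{and}\qquad P_l+Q_l+\{0,1\}^d\subseteq P.
\]
Then $\sum_{u\in P}|u|\geq d\sum_l\#P_l$.
\end{lemma}
\begin{proof}
We may assume that some $P_l$ is nonempty. Write $\#P=\rho^d/d!$. The set $\widehat P=P+[0,1]^d$ has volume $\#P$, and with the same notation $\widehat P_l+\widehat Q_l\subseteq\widehat P$. The Brunn--Minkowski inequality \cite{Gar} states that $\vol(B+B')^{1/d}\geq\vol(B)^{1/d}+\vol(B')^{1/d}$ for nonempty compact sets $B,B'\subseteq\mathbb R^d$. It gives $(d!\,\#P_l)^{1/d}\leq\rho-d-l$ whenever $P_l$ is nonempty. Hence $\rho>d$ and
\[
\sum_l\#P_l\leq\int_0^{\rho-d}\frac{s^d}{d!}\,ds=\frac{(\rho-d)^{d+1}}{(d+1)!}.
\]
Among the subsets of $\mathbb R^d_{\geq0}$ of volume $\rho^d/d!$, the mean of $|u|$ is smallest on the simplex $|u|\leq\rho$, where it equals $d\rho/(d+1)$. The mean on $\widehat P$ exceeds the mean on $P$ by $d/2$. Therefore
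\[
\sum_{u\in P}|u|\geq\Big(\frac{d\rho}{d+1}-\frac d2\Big)\frac{\rho^d}{d!}\geq d\,\frac{(\rho-d)^{d+1}}{(d+1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{recursion}]
Describe $v$ as in Definition \ref{valuation}, and let $Z=\pi(S)$ and $d=\dim Z$. Move $p$ to a very general point of $S$. Then $Z$ is smooth at $z=\pi(p)$, the map $S\to Z$ is smooth at $p$, and $F_k(x)\leq F_k(z)$ by Lemma \ref{flag}. We may thus arrange that $y_1,\dots,y_d$ have weight zero and are pulled back from functions on $X$ which restrict to local coordinates of $Z$ at $z$.

Write exponents as $\gamma=(\gamma',\gamma'')\in\mathbb N^d\times\mathbb N^{n-d}$. Order them first by $\alpha\cdot\gamma$, then by $|\gamma'|$, and then lexicographically. Trivialize $L$ near $z$, and let $\Gamma_j$ be the set of initial exponents at $p$ of the pullbacks of sections of $jL$. Then $\Gamma_j+\Gamma_l\subseteq\Gamma_{j+l}$, and a section $s$ with initial exponent $\gamma$ has $v(s)=\alpha\cdot\gamma$. For $\beta\in\mathbb N^{n-d}$, put $\Gamma_j(\beta)=\{\gamma'\mid(\gamma',\beta)\in\Gamma_j\}$.

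If a section $s$ of $jL$ does not vanish on $Z$, then the weight zero part of its expansion is the Taylor series of $s|_Z$ in $y_1,\dots,y_d$. So $\Gamma_j(0)$ contains the initial exponents of all these restrictions. Lemma \ref{hilbert} gives $\#\Gamma_{l+b}(0)\geq l^d/d!$. Since $aL$ is very ample, $\Gamma_a(0)$ contains $0$ and the standard basis vectors, and hence $\{0,1\}^d\subseteq\Gamma_{na}(0)$. We may now apply Lemma \ref{moment} with $P=\Gamma_k(\beta)$, $P_l=\Gamma_{k-c-l}(\beta)$ and $Q_l=\Gamma_{l+n+b}(0)$:
\[
\sum_{\gamma'\in\Gamma_k(\beta)}|\gamma'|\geq d\sum_{a\leq j<k-c}\#\Gamma_j(\beta).
\]
The number $\omega(\gamma)=\exp(kA(v)/t-\alpha\cdot\gamma)$ depends only on $\beta=\gamma''$. Multiply by it, sum over $\beta$, and use \eqref{basis} in degree $j$:
\begin{equation}\label{lower}
\begin{split}
\sum_{\gamma\in\Gamma_k}\omega(\gamma)|\gamma'|&\geq d\sum_{a\leq j<k-c}\ \sum_{\gamma\in\Gamma_j}\omega(\gamma)\\
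&\geq d\sum_{a\leq j<k-c}e^{(k-j)A(v)/t}F_j(x).
\end{split}
\end{equation}

It remains to bound the left side from above. Consider
\[
g(\epsilon)=\sum_{\gamma\in\Gamma_k}\omega(\gamma)\,e^{\epsilon(kd/t-|\gamma'|)}.
\]
The space $W_i$ has $i$ initial exponents, so the $i$-th largest of the numbers $\alpha\cdot\gamma$, for $\gamma\in\Gamma_k$, is at least $v(W_i)$. Thus $g(0)\leq f_k(v,W)=F_k(x)$.

Let $v_\epsilon\in\Val_z$ be obtained from $v$ by giving $y_1,\dots,y_d$ the weight $\epsilon$. Then $A(v_\epsilon)=A(v)+d\epsilon$. Choose a basis $(s_\gamma)_{\gamma\in\Gamma_k}$ in which $s_\gamma$ has initial exponent $\gamma$. The set $\alpha\cdot\mathbb N^n$ has no accumulation point, so our choice of order gives $v_\epsilon(s_\gamma)=\alpha\cdot\gamma+\epsilon|\gamma'|$ for all small $\epsilon>0$. By \eqref{basis},
\[
g(\epsilon)\geq F_k(z)\geq F_k(x)\geq g(0).
\]
Hence $g'(0)\geq0$, and so
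\[
\sum_{\gamma\in\Gamma_k}\omega(\gamma)|\gamma'|\leq\frac{kd}{t}\,g(0)\leq\frac{kd}{t}\,F_k(x).
\]
Combine this with \eqref{lower} and divide by $d>0$.
\end{proof}

\section{The main result}\label{sectionmain}

\begin{proof}[Proof of Theorem \ref{intro2}]
Let $m$ be a positive integer and let $x$ be a base point of $K_X+mL$. Fix a rational number $0<t<m$ and a real number $\theta>n$. For each $k\geq a$, let $v_k$ be the valuation given by Proposition \ref{center}.

By \eqref{trivial}, the sequence $F_k(x)/k^\theta$ is positive and tends to zero. So for infinitely many $k$ we have $F_j(x)\geq(j/k)^\theta F_k(x)$ whenever $a\leq j\leq k$. For these $k$, Proposition \ref{recursion} gives
\begin{equation}\label{riemann}
1\geq\frac tk\sum_{a\leq j<k-c}\Big(\frac jk\Big)^\theta e^{(k-j)A(v_k)/t}.
\end{equation}
The exponentials are at least $1$, so in the limit $1\geq t\int_0^1u^\theta du=t/(\theta+1)$. Letting $t\to m$ and $\theta\to n$, we get $m\leq n+1$.
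\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
If $n\geq2$, then $n(\log\log n+2.34)>1.9n>n+1$, so $m\geq n+2$ and Theorem \ref{intro2} applies. If $X$ is a curve of genus $g$, then $m\geq2$. So $K_X+mL$ has degree at least $2g$ and is basepoint free by Riemann--Roch.
\end{proof}

\subsection{The sharp bound}\label{sectionsharp}

To reach $m=n+1$ we keep the exponentials in \eqref{riemann}. The lower bound on $A(v_k)$ that we need is, up to normalization, that of \cite[Sections 3 and 4]{OAI}. As there, it comes from a strict inequality for the mean order of vanishing at $x$, which here follows quickly from Lemma \ref{nadel}.

We use two standard estimates for a nonzero section $s$ of $kL$ and $v\in\Val_z$:
\begin{equation}\label{izumi}
v(s)\leq A(v)\ord_z(s),\qquad \ord_z(s)\leq Ck,\quad\text{where }C=a^{n-1}L^n.
\end{equation}
The first says that $\lct_z(s)\geq1/\ord_z(s)$; see \cite[Proposition 9.5.13]{Laz}. The second bounds the multiplicity of a divisor by its degree.

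\begin{lemma}\label{gap}
Let $x$ be a base point of $K_X+(n+1)L$. Then there is $\eta>0$ such that $kA(v_k)/t\geq\eta$ for all rational $t<n+1$ close to $n+1$ and all large $k$.
\end{lemma}
\begin{proof}
Let $\tau=n+\frac12$ and let $U$ be the space of sections of $kL$ with $\ord_x(s)\geq nk/\tau$. It is nonzero for large $k$, because $L^n\geq1$. Since $A(\ord_x)=n$, Lemma \ref{nadel} and \eqref{izumi} give a subvariety $Z\ni x$ of positive dimension such that every $s\in U$ has order at least $k/\tau$ at every point of $Z$.

Choose local coordinates at $x$ whose first axis lies in the tangent cone of $Z$. A derivative of the leading form of $s$ is either zero or the leading form of the same derivative of $s$. So if $s\in U$, the derivatives of order less than $k/\tau$ of its leading form vanish on the first axis. In other words, every exponent $\gamma$ of this form has $\gamma_2+\dots+\gamma_n\geq k/\tau$.

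Order exponents by $|\gamma|$ and then lexicographically, and let $\Gamma$ be the set of initial exponents of $H^0(X,kL)$ at $x$. We have shown that $\frac1k\Gamma$ misses the nonempty open set
\[
\Omega=\{u\in\mathbb R_{>0}^n\mid n/\tau<|u|<1,\ u_2+\dots+u_n<1/\tau\}.
\]
Comparing with the sum over all $\gamma\in\mathbb N^n\setminus k\Omega$ with $|\gamma|\leq k$, we find
\[
\sum_{\gamma\in\Gamma}\Big(1-\frac{|\gamma|}k\Big)\leq k^n\Big(\frac1{(n+1)!}-\int_\Omega(1-|u|)\,du+o(1)\Big).
\]
Now $\#\Gamma=N_k\geq(1-o(1))k^n/n!$. So for large $k$ the mean of $|\gamma|/k$ on $\Gamma$ is at least $n/(n+1)+2\delta$, where $0<\delta<1$ depends only on $n$.

For $t$ close to $n+1$, the numbers $n/t-|\gamma|/k$ therefore have mean at most $-\delta$, and they lie in $[-C,C]$. Apply \eqref{basis} to $(\epsilon/k)\ord_x$ with $\epsilon=\delta/(2C^2)$. As $e^u\leq1+u+u^2$ on $[-1,1]$, we get
\[
F_k(x)/N_k\leq1-\epsilon\delta+\epsilon^2C^2=1-\delta^2/(4C^2).
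\]
On the other hand, \eqref{izumi} gives $F_k(x)/N_k\geq e^{-CkA(v_k)}\geq1-CkA(v_k)$. We may take $\eta=\delta^2/(4C^3(n+1))$.
\end{proof}

\begin{theorem}[\cite{OAI}]
The line bundle $K_X+(n+1)L$ is basepoint free.
\end{theorem}
\begin{proof}
Otherwise \eqref{riemann} and Lemma \ref{gap} give $1\geq t\int_0^1u^\theta e^{\eta(1-u)}du$ for all $\theta>n$ and all rational $t<n+1$ close to $n+1$. Letting $t\to n+1$ and $\theta\to n$, we reach the contradiction
\[
1\geq(n+1)\int_0^1u^ne^{\eta(1-u)}du>1.\qedhere
\]
\end{proof}

\end{document}
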